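\documentclass[11pt,reqno]{amsart}
\usepackage{mathrsfs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\link}{lk}
\newcommand{\Fac}{\mathsf{Fac}\,}
\newcommand{\taurigidpair}{\tau\mbox{-}\mathsf{rigid}\mbox{-}\mathsf{pair}\,}
\newcommand{\I}{\overline{\ell}}
\newcommand{\bd}{\mathbf{d}}

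\begin{document}
\title[Dimensions of $\tau$-tilting modules via weights]
{Dimensions of $\tau$-tilting modules of Dynkin type via fundamental weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the formulas of Aoki and Mizuno for the $d$-polynomials of preprojective algebras and path algebras of Dynkin quivers.
Firstly, for preprojective algebras, we deduce from Crawley-Boevey's formula that $\tau$-rigid pairs are the submodules of injective modules whose weights have maximal norm, and we sum these weights over Weyl group orbits.
Secondly, for path algebras, we sum one identity for the Euler form over all $\tau$-rigid pairs.
Thirdly, we obtain the coefficients in all types from one expression, so that no case-by-case enumeration of modules and no computer calculation is needed.
\end{abstract}

\maketitle
\tableofcontents

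\section{Introduction}
\subsection{Background}
A basic enumerative invariant in $\tau$-tilting theory \cite{AIR14} is the number of $\tau$-rigid pairs with a given number of summands. Aoki and Mizuno \cite{AM24} proposed to weight this count by dimension. Let $A$ be a finite dimensional algebra over a field $k$ with $n$ simple modules, and assume that the set $\taurigidpair A$ of isomorphism classes of basic $\tau$-rigid pairs is finite. The \emph{$f$-polynomial} and the \emph{$d$-polynomial} of $A$ are
\[
f(A;t):=\sum_{(M,P)}t^{n-|M|-|P|}\quad\text{and}\quad
d(A;t):=\sum_{(M,P)}\dim_kM\cdot t^{n-|M|-|P|},
\]
where $(M,P)$ runs over $\taurigidpair A$.

The main theorems of \cite{AM24} express the $d$-polynomials of the preprojective algebra $\Pi$ and the path algebra $kQ$ of a Dynkin quiver $Q$ through the $W$-Eulerian polynomials $\Eul$ and the $W$-Narayana polynomials $\Cat$. Their proof determines the link of each indecomposable $\tau$-rigid module in the simplicial complex of $\tau$-rigid pairs. For $\Pi$, it combines Mizuno's classification of support $\tau$-tilting modules \cite{Miz14}, Jasso's reduction \cite{Jas15}, the lattice of torsion classes, the weak order and $g$-fans \cite{AHIKM22}. The coefficients are then found from the lists of modules in \cite{IRRT18} for types $\mathbb A$ and $\mathbb D$, and by computer for type $\mathbb E$. For $kQ$, it uses the decomposition into $\tau$-orbits and the description of $\Pi$ as a $kQ$-module \cite{BGL87}.

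\subsection{Our results}
The aim of this paper is to prove both theorems without any of these tools. The idea is to add up dimension vectors instead of dimensions, and to write the sum in the basis of fundamental weights.

Let $W$ be the Weyl group of $Q$. For $\ell\in Q_0$, let $Q_{\I}$ be the full subquiver on the vertices other than $\ell$, and $W_{\I}$ its Weyl group. Let $\hgt\omega_\ell$ be the height of the fundamental weight $\omega_\ell$. As in \cite{AM24}, $\Dim([e_\ell\Pi])$ denotes the total dimension of the indecomposable $\tau$-rigid submodules of $e_\ell\Pi$, one from each isomorphism class.

\begin{thm}[Theorem \ref{thm:ppa}]\label{intro:ppa}
For a Dynkin quiver $Q$ with preprojective algebra $\Pi$, we have
\[
d(\Pi;t)=\sum_{\ell\in Q_0}\Dim([e_\ell\Pi])\Eul(Q_{\I};t+1).
\]
Moreover, $\Dim([e_\ell\Pi])=[W:W_{\I}]\hgt\omega_\ell$ and $\dim_ke_\ell\Pi=2\hgt\omega_\ell$.
\end{thm}

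\begin{thm}[Theorem \ref{thm:path}]\label{intro:path}
For a Dynkin quiver $Q$ with preprojective algebra $\Pi$, we have
\[
d(kQ;t)=\sum_{\ell\in Q_0}\dim_k(e_\ell\Pi)\Cat(Q_{\I};t+1).
\]
In particular, $d(kQ;t)$ is the same for all orientations.
\end{thm}

The two displayed formulas are \cite[Theorems 1.3 and 1.4]{AM24}. The uniform expression for $\Dim([e_\ell\Pi])$ does not appear there, and it replaces the three separate calculations. Links play no role in our proof of the formulas. Their description in \cite[Theorems 4.4 and 5.3]{AM24} follows afterwards in a few lines, and we include it.

Besides textbook facts, Theorem \ref{intro:ppa} uses only the Auslander--Smal\o{} criterion for $\tau$-rigidity and Crawley-Boevey's formula for $\Ext^1_\Pi$. Theorem \ref{intro:path} also uses, as does \cite{AM24}, the known value of the unweighted count $f(kQ;t)$. It enters only in the last step, to give a name to the polynomials $f(kQ_{\I};t)$.

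Let us indicate the sources of the ideas. The relation between $\tau$-rigid $\Pi$-modules and Weyl chambers is due to Mizuno \cite{Miz14}, and the resulting isomorphism with the Coxeter complex is \cite[Theorem 7.4]{AHIKM22}. The existence and uniqueness of submodules of injective $\Pi$-modules with extremal weight are known from the theory of quiver varieties \cite{Nak98,ST11}. The closest treatment to ours is that of Baumann and Kamnitzer \cite[Section 3]{BK12}, who use Crawley-Boevey's formula together with reflection functors. Our argument that the set of weights is $W$-stable is a version of theirs, which they attribute to Nakajima and Saito. The simplification here is the identity \eqref{eq:norm}, which gives the uniqueness and the connection with $\tau$-rigidity at once. For path algebras, the permutation $\rho$ below is the usual rotation of the cluster complex (cf.\ \cite{MRZ03}), which also appears in \cite[Lemma 5.5]{AM24}. We apply it to the whole sum rather than to links. Rotations were used in a related spirit to count faces \cite{FR05} and to compute barycenters of associahedra \cite{PS15}.

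\begin{notation}
The field $k$ is arbitrary, and modules are finite dimensional right modules. We write $|M|$ for the number of isomorphism classes of indecomposable summands of $M$, and $\Fac M$ for the class of quotients of finite direct sums of copies of $M$. We put $\hom(M,N):=\dim_k\Hom(M,N)$ and $\ext(M,N):=\dim_k\Ext^1(M,N)$. For $J\subset Q_0$, we put $\overline J:=Q_0\setminus J$, and we abbreviate $\overline{\{\ell\}}$ to $\I$.
\end{notation}

\section{Preliminaries}
From now on, $Q$ is a quiver of type $\mathbb A$, $\mathbb D$ or $\mathbb E$ with $n$ vertices.

\subsection{Weyl groups}
Let $V$ be the real vector space with basis $(\alpha_i)_{i\in Q_0}$, and let $(-,-)$ be the positive definite form whose Gram matrix is the Cartan matrix of the underlying graph. The group $W$ is generated by the reflections $s_i(v)=v-(v,\alpha_i)\alpha_i$, and $W_K:=\langle s_i\mid i\in K\rangle$ for $K\subset Q_0$. The \emph{fundamental weights} are defined by $(\omega_i,\alpha_j)=\delta_{ij}$, and we put $\omega_J:=\sum_{j\in J}\omega_j$. The \emph{height} is the linear form with $\hgt\alpha_i=1$ for all $i$. A vector $v$ is \emph{dominant} if $(v,\alpha_i)\geq0$ for all $i$. Finally, $\Des(w):=\{i\mid l(s_iw)<l(w)\}$, where $l$ is the length function.

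We use the following standard facts \cite[Chapter 1]{Hum90}.
\begin{enumerate}[\rm (W1)]
\item Each $W$-orbit in $V$ contains exactly one dominant vector. The stabilizer of $\omega_J$ is $W_{\overline J}$.
\item Each coset $W_Kw$ contains exactly one element $u$ with $K\subset\Des(u)$.
\item The longest element $w_0$ satisfies $-w_0\omega_i=\omega_{i^*}$ for an involutive automorphism $i\mapsto i^*$ of the underlying graph of $Q$.
\end{enumerate}

The \emph{$W$-Eulerian polynomial} is $\Eul(Q;t):=\sum_{w\in W}t^{|\Des(w)|}$. The \emph{$W$-Narayana polynomial} $\Cat(Q;t)$ is the rank generating function of the interval $[1,c]$ in the absolute order, where $c$ is a Coxeter element. Both depend only on the underlying graph, and both extend multiplicatively to disjoint unions of Dynkin quivers. For any such union, (W2) gives
\begin{equation}\label{eq:Eul}
\Eul(Q;t+1)=\sum_{w\in W}\ \sum_{K\subset\Des(w)}t^{|K|}=\sum_{K\subset Q_0}[W:W_K]\,t^{|K|}.
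\end{equation}

\subsection{$\tau$-tilting theory}
Let $A$ be a finite dimensional algebra with Auslander--Reiten translation $\tau$. A module $M$ is \emph{$\tau$-rigid} if $\Hom(M,\tau M)=0$. A pair $(M,P)$ with $P$ projective is \emph{$\tau$-rigid} if $M$ is $\tau$-rigid and $\Hom(P,M)=0$. It is \emph{basic} if $M$ and $P$ are basic. Ordered by direct summands, the basic $\tau$-rigid pairs are the faces of a simplicial complex $\Delta(A)$. We write $\link(M)$ for the link of $(M,0)$ in $\Delta(A)$.

\begin{prop}[{\cite[Proposition 5.8]{AS81}}]\label{prop:AS}
A module $M$ is $\tau$-rigid if and only if $\Ext^1(M,Z)=0$ for all $Z\in\Fac M$.
\end{prop}

\subsection{Path algebras and preprojective algebras}
Let $A$ be either the path algebra $kQ$ or the preprojective algebra
\[
\Pi:=k\overline Q\big/\big\langle\textstyle\sum_{a\in Q_1}(aa^*-a^*a)\big\rangle,
\]
where $\overline Q$ is the double quiver. Both are finite dimensional. We denote by $S_i$, $P_i=e_iA$ and $E_i$ the simple, indecomposable projective and indecomposable injective modules at the vertex $i$. We put $P_J:=\bigoplus_{j\in J}P_j$ and $E_J:=\bigoplus_{j\in J}E_j$. The dimension vector of $M$ is $[M]:=\sum_i\dim_k(Me_i)\,\alpha_i\in V$. Thus
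\begin{equation}\label{eq:PE}
\hom(P_J,M)=(\omega_J,[M])=\hom(M,E_J).
\end{equation}
We will compute the polynomial
\[
\bd(A;t):=\sum_{(M,P)\in\taurigidpair A}[M]\,t^{n-|M|-|P|},
\]
which has coefficients in $V$ and satisfies $\hgt\bd(A;t)=d(A;t)$.

\begin{prop}[{\cite[Lemma 1]{CB00}}]\label{prop:CB}
For all $\Pi$-modules $M$ and $N$, we have
\[
([M],[N])=\hom(M,N)+\hom(N,M)-\ext(M,N).
\]
In particular, $\ext(M,N)=\ext(N,M)$.
\end{prop}

All terms of this formula are unchanged by extension of scalars, so it holds over any field.

\section{$d$-polynomials of preprojective algebras}
In this section, all modules are $\Pi$-modules. We denote by $\Delta(W)$ the Coxeter complex of $W$.

\begin{thm}\label{thm:ppa}
The following statements hold.
\begin{enumerate}[\rm (1)]
\item $\bd(\Pi;t)=\sum_{\ell\in Q_0}[W:W_{\I}]\Eul(Q_{\I};t+1)\,\omega_\ell$.
\item For each $\ell\in Q_0$, we have $\dim_ke_\ell\Pi=2\hgt\omega_\ell$ and $\Dim([e_\ell\Pi])=[W:W_{\I}]\hgt\omega_\ell$. Consequently, Theorem \ref{intro:ppa} holds.
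\item Each indecomposable $\tau$-rigid module $X$ embeds in $e_\ell\Pi$ for a unique $\ell$, and $\link(X)\cong\Delta(W_{\I})$.
\end{enumerate}
\end{thm}

We first regard $\tau$-rigid pairs as submodules of injective modules, and then parametrize these submodules by weights.

\subsection{Closed submodules of injective modules}

\begin{defi}
A submodule $X$ of an injective module $E$ is \emph{closed} if $\Hom(X,E/X)=0$.
\end{defi}

If $X$ is closed, then every morphism $X\to E$ has its image in $X$. This has two consequences. Firstly, isomorphic closed submodules of $E$ are equal. Secondly, $X$ is stable under all endomorphisms of $E$. Hence, if $E=\bigoplus_jE_j^{m_j}$, then
\begin{equation}\label{eq:split}
X=\bigoplus_jX_j^{m_j}\quad\text{for some submodules } X_j\subset E_j.
\end{equation}
A nonzero $X_j$ has socle $S_j$, so it is indecomposable with injective hull $E_j$.

\begin{lemm}\label{lem:closed}
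Let $X$ be a module with injective hull $E(X)$, and let $K\subset Q_0$. Then $(X,P_K)$ is $\tau$-rigid if and only if $X$ is closed in $E(X)\oplus E_K$.
\end{lemm}

\begin{proof}
By \eqref{eq:PE}, $\Hom(P_K,X)=0$ if and only if $\Hom(X,E_K)=0$, so we may assume $K=\emptyset$. By Propositions \ref{prop:AS} and \ref{prop:CB}, $X$ is $\tau$-rigid if and only if $\Ext^1(Z,X)=0$ for all $Z\in\Fac X$.

If $X$ is closed in $E(X)$ and $Z\in\Fac X$, then $\Hom(Z,E(X)/X)=0$, and this space surjects onto $\Ext^1(Z,X)$. If $X$ is not closed, let $Y/X$ be the image of a nonzero morphism $X\to E(X)/X$. Then $Y/X\in\Fac X$, and $0\to X\to Y\to Y/X\to0$ does not split because $X$ is essential in $Y$.
\end{proof}

\begin{prop}\label{prop:pairs}
We have a bijection
\[
\{(J,X)\mid J\subset Q_0,\ X\text{ closed in }E_J\}\xrightarrow{\ \sim\ }\taurigidpair\Pi,\qquad (J,X)\mapsto(X,P_K),
\]
where $X=\bigoplus_{j\in J}X_j$ as in \eqref{eq:split} and $K:=\{j\in J\mid X_j=0\}$. It satisfies $|X|+|P_K|=|J|$.
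\end{prop}

\begin{proof}
Given $(J,X)$, the module $X$ is basic with $|J\setminus K|$ summands, and $E(X)=E_{J\setminus K}$. So $(X,P_K)$ is $\tau$-rigid by Lemma \ref{lem:closed}. The map is injective, since $E_J\cong E(X)\oplus E_K$ and isomorphic closed submodules of $E_J$ are equal.

Conversely, let $(X,P_K)$ be a basic $\tau$-rigid pair. By Lemma \ref{lem:closed}, $X$ is closed in $E(X)$, and we apply \eqref{eq:split} to $E=E(X)$. Whenever $m_j>0$, we have $X_j\neq0$ because $X$ is essential. Since $X$ is basic, this forces $m_j=1$, and since $\Hom(X,E_K)=0$, it forces $j\notin K$. Thus $E(X)\oplus E_K\cong E_J$ for some $J\subset Q_0$, and $(J,X)$ is sent to $(X,P_K)$.
\end{proof}

\subsection{Weights of closed submodules}
Fix $J\subset Q_0$, and write $E:=E_J$ and $\omega:=\omega_J$. The \emph{weight} of a submodule $X\subset E$ is
\[
\wt X:=\omega-[X].
\]

\begin{prop}\label{prop:weights}
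A submodule $X\subset E$ is closed if and only if $\|\wt X\|=\|\omega\|$. Moreover, $\wt$ is a bijection from the set of closed submodules of $E$ to the orbit $W\omega$.
\end{prop}

\begin{proof}
For any submodule $X\subset E$ and any module $N$, we have an exact sequence
\[
0\to\Hom(N,X)\to\Hom(N,E)\to\Hom(N,E/X)\to\Ext^1(N,X)\to0.
\]
Together with \eqref{eq:PE} and Proposition \ref{prop:CB}, it gives
\begin{equation}\label{eq:key}
(\wt X,[N])=\hom(N,E/X)-\hom(X,N).
\end{equation}
The rest of the proof consists of applying \eqref{eq:key} to three choices of $N$.

(a) Take a submodule $N=Y$ of $E$. Since $(\omega,\omega)-(\wt X,\wt Y)=(\omega,[X])+(\wt X,[Y])$, we get
\begin{equation}\label{eq:norm}
(\omega,\omega)-(\wt X,\wt Y)=\big(\hom(X,E)-\hom(X,Y)\big)+\hom(Y,E/X).
\end{equation}
Both summands on the right are nonnegative. For $Y=X$, they both vanish exactly when $X$ is closed, which proves the first assertion. If $X$ and $Y$ are closed and have the same weight, then the left side is zero, so $\Hom(Y,E/X)=0$. Hence $Y\subset X$, and $Y=X$ by dimension. Thus $\wt$ is injective on closed submodules.

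(b) Take $N=S_i$. Then $a:=(\wt X,\alpha_i)$ equals $\hom(S_i,E/X)-\hom(X,S_i)$. If $a\geq0$, then $E/X$ has a submodule $X'/X\cong S_i^{\oplus a}$. If $a<0$, then $X$ has a quotient $X/X'\cong S_i^{\oplus(-a)}$. In both cases, $\wt X'=\wt X-a\alpha_i=s_i(\wt X)$. If $X$ is closed, then so is $X'$ by the first assertion. Therefore the weights of closed submodules form a union of $W$-orbits, which contains $\wt0=\omega$.

(c) Take $N=X$, where $X$ is closed and $\wt X$ is dominant. Then
\[
0\leq(\wt X,[X])=-\hom(X,X),
\]
so $X=0$. By (W1), $W\omega$ is therefore the only orbit occurring in (b).
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:ppa}]
(1) The sum of the vectors in a $W$-orbit is fixed by every $s_i$, so it is zero. Hence Proposition \ref{prop:weights} and (W1) give
\begin{equation}\label{eq:average}
\sum_{X\text{ closed in }E_J}[X]=\sum_{\gamma\in W\omega_J}(\omega_J-\gamma)=[W:W_{\overline J}]\,\omega_J.
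\end{equation}
By Proposition \ref{prop:pairs}, and putting $K=\overline J$, we obtain
\[
\bd(\Pi;t)=\sum_{J\subset Q_0}[W:W_{\overline J}]\,t^{|\overline J|}\,\omega_J
=\sum_{\ell\in Q_0}[W:W_{\I}]\Big(\sum_{K\subset\I}[W_{\I}:W_K]\,t^{|K|}\Big)\omega_\ell.
\]
The inner sum is $\Eul(Q_{\I};t+1)$ by \eqref{eq:Eul}.

(2) As $\ext$ is symmetric, $E_j$ is projective, say $E_j\cong P_\ell$. It is closed in itself, and \eqref{eq:key} gives $(\wt E_j,\alpha_i)=-\hom(P_\ell,S_i)$ for all $i$. Thus $\wt E_j=-\omega_\ell$. This vector lies in $W\omega_j$, so $\ell=j^*$ by (W1) and (W3). We conclude that
\[
e_\ell\Pi\cong E_{\ell^*}\quad\text{and}\quad[e_\ell\Pi]=\omega_\ell+\omega_{\ell^*}\ \text{ in }V.
\]
Since $*$ is a graph automorphism, $\hgt\omega_{\ell^*}=\hgt\omega_\ell$, and the Coxeter systems $W_{\overline{\ell^*}}$ and $W_{\I}$ are isomorphic. In particular, $\dim_ke_\ell\Pi=2\hgt\omega_\ell$.

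By Lemma \ref{lem:closed}, the indecomposable $\tau$-rigid submodules of $E_{\ell^*}$ are its nonzero closed submodules, and these are pairwise non-isomorphic. Taking heights in \eqref{eq:average} for $J=\{\ell^*\}$ gives the value of $\Dim([e_\ell\Pi])$. Taking heights in (1) now gives Theorem \ref{intro:ppa}.

(3) By Proposition \ref{prop:pairs}, the module $X$ embeds in some $E_j\cong e_{j^*}\Pi$, and its socle determines $j$. By Proposition \ref{prop:weights}, the vertices of $\Delta(\Pi)$ are the closed submodules $X_j(w)\subset E_j$ of weight $w\omega_j$, so they are indexed by the cosets $wW_{\overline j}$. The submodule $\bigoplus_{j\in J}X_j(w)$ of $E_J$ has weight $w\omega_J$, so it is the closed submodule of this weight. Hence the faces of $\Delta(\Pi)$ are the sets $\{wW_{\overline j}\mid j\in J\}$ for $w\in W$ and $J\subset Q_0$. That is, $\Delta(\Pi)\cong\Delta(W)$.

By left translation, the link of $wW_{\overline j}$ is isomorphic to that of $W_{\overline j}$. The faces of the latter are the sets $\{uW_{\overline i}\mid i\in K\}$ with $u\in W_{\overline j}$ and $K\subset\overline j$. Intersecting each coset with $W_{\overline j}$ identifies this link with $\Delta(W_{\overline j})\cong\Delta(W_{\overline{j^*}})$.
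\end{proof}

\section{$d$-polynomials of path algebras}
In this section, all modules are over $H:=kQ$. The following unweighted count is well known.

\begin{prop}[\cite{IT09}; see also \cite{MRZ03,ABMW06}]\label{prop:Cat}
If $Q'$ is a disjoint union of Dynkin quivers, then $f(kQ';t)=\Cat(Q';t+1)$.
\end{prop}

Our result for path algebras is as follows.

\begin{thm}\label{thm:path}
The following statements hold.
\begin{enumerate}[\rm (1)]
\item $\bd(H;t)=2\sum_{\ell\in Q_0}\Cat(Q_{\I};t+1)\,\omega_\ell$. Consequently, Theorem \ref{intro:path} holds.
\item If $X=\tau^{-s}P_\ell$ is nonzero, where $s\geq0$, then $\link(X)\cong\Delta(kQ_{\I})$.
\end{enumerate}
\end{thm}

We recall some facts on hereditary algebras \cite[Sections III.3 and IV.2]{ASS06}. The Euler form $\langle[M],[N]\rangle=\hom(M,N)-\ext(M,N)$ is bilinear on $V$, and $(u,v)=\langle u,v\rangle+\langle v,u\rangle$. The translation $\tau$ maps the non-projective indecomposables bijectively onto the non-injective ones. If $N$ has no nonzero projective summand, then the Auslander--Reiten formulas read
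\begin{equation}\label{eq:AR}
\ext(N,Y)=\hom(Y,\tau N)\quad\text{and}\quad\hom(N,Y)=\ext(Y,\tau N)
\end{equation}
for all $Y$. In particular, a module $M$ is $\tau$-rigid if and only if $\Ext^1(M,M)=0$.

For a basic pair $x=(M_x,P_{J_x})$, let $|x|:=|M_x|+|J_x|$. Write $x=(N\oplus P_K,P_J)$, where $N$ has no nonzero projective summand, and put
\[
\rho x:=(\tau N\oplus E_J,\,P_K).
\]
Then $\rho$ permutes the isomorphism classes of basic pairs, and $|\rho x|=|x|$.

\begin{lemm}\label{lem:rho}
The map $\rho$ permutes $\taurigidpair H$. For every basic pair $x$ and every $v\in V$, we have
\begin{equation}\label{eq:rho}
\langle[M_x],v\rangle+\langle v,[M_{\rho x}]\rangle=(\omega_{J_x}+\omega_{J_{\rho x}},v).
\end{equation}
\end{lemm}

\begin{proof}
The pair $x$ (respectively, $\rho x$) is $\tau$-rigid if and only if the first (respectively, second) row of
\[
\begin{array}{llll}
\ext(N,N)&\ext(N,P_K)&\hom(P_J,N)&\hom(P_J,P_K)\\[2pt]
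\ext(\tau N,\tau N)\quad&\hom(P_K,\tau N)\quad&\ext(E_J,\tau N)\quad&\hom(P_K,E_J)
\end{array}
\]
is zero. The two rows are equal by \eqref{eq:AR} and \eqref{eq:PE}. This proves the first assertion. The same two formulas give
\[
\langle[N],v\rangle+\langle v,[\tau N]\rangle=0,\qquad
\langle[P_K],v\rangle=(\omega_K,v),\qquad
\langle v,[E_J]\rangle=(\omega_J,v),
\]
and the sum of these equalities is \eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
(1) Multiply \eqref{eq:rho} by $t^{n-|x|}$ and sum over $x\in\taurigidpair H$. Since $\rho$ permutes this set and preserves $|x|$, the left side becomes $(\bd(H;t),v)$, and the two terms on the right contribute equally. As $v$ is arbitrary, we get
\[
\bd(H;t)=2\sum_x\omega_{J_x}t^{n-|x|}=2\sum_{\ell\in Q_0}\Big(\sum_{x\,:\,\ell\in J_x}t^{n-|x|}\Big)\omega_\ell.
\]
The $H$-modules vanishing at $\ell$ are the $kQ_{\I}$-modules, and $\Ext^1$ between them is the same over both algebras. So, after removing $\ell$ from $J_x$, the pairs in the inner sum are exactly the basic $\tau$-rigid pairs for $kQ_{\I}$. The inner sum is therefore $f(kQ_{\I};t)$, which equals $\Cat(Q_{\I};t+1)$ by Proposition \ref{prop:Cat}. Taking heights and using $2\hgt\omega_\ell=\dim_ke_\ell\Pi$, we obtain Theorem \ref{intro:path}.

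(2) We have just seen that the link of $(0,P_\ell)$ is $\Delta(kQ_{\I})$. The map $\rho$ acts summand by summand, so it is an automorphism of $\Delta(H)$, and $\rho^{s+1}(X,0)=(0,P_\ell)$.
\end{proof}

\section{Explicit formulas}
Put $p_\ell:=\dim_ke_\ell\Pi=2\hgt\omega_\ell$ and $q_\ell:=[W:W_{\I}]$. We have proved
\begin{equation}\label{eq:uniform}
d(\Pi;t)=\frac12\sum_{\ell\in Q_0}p_\ell q_\ell\Eul(Q_{\I};t+1),\qquad
d(kQ;t)=\sum_{\ell\in Q_0}p_\ell\Cat(Q_{\I};t+1).
\end{equation}
The leading and constant coefficients of $d(A;t)$ are the total dimensions of the indecomposable $\tau$-rigid modules and of the basic support $\tau$-tilting modules, respectively. This gives the following.

\begin{cor}
For $\Pi$, these two totals are $\frac12\sum_\ell p_\ell q_\ell$ and $\frac12|W|\dim_k\Pi$. For $kQ$, they are $\dim_k\Pi$ and $\sum_\ell p_\ell\Cat(Q_{\I};1)$.
\end{cor}

We have $\alpha_\ell=2\omega_\ell-\sum_j\omega_j$, where $j$ runs over the neighbours of $\ell$. Hence the numbers $p_\ell$ are the unique solution of the equations $2p_\ell-\sum_jp_j=2$, and the values below can be checked by substitution. We label the vertices as in \cite{AM24}.

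\subsection{Type $\mathbb A$}
For the path $1,2,\dots,n$, the graph of $Q_{\I}$ is $\mathbb A_{\ell-1}\sqcup\mathbb A_{n-\ell}$, and
\begin{equation}\label{eq:A}
p_\ell=\ell(n+1-\ell),\qquad q_\ell=\binom{n+1}{\ell}.
\end{equation}

\begin{exam}
For $\mathbb A_3$, we have $p=(3,4,3)$ and $q=(4,6,4)$. Thus
\begin{align*}
d(\Pi;t)&=12(t^2+6t+6)+12(t+2)^2=24t^2+120t+120,\\
d(kQ;t)&=6(t^2+5t+5)+4(t+2)^2=10t^2+46t+46.
\end{align*}
\end{exam}

\subsection{Type $\mathbb D$}
Take the path $2,3,\dots,n-1$, with the vertices $\pm1$ attached to $2$. For $\ell=\pm1$, the graph of $Q_{\I}$ is $\mathbb A_{n-1}$, and
\[
p_\ell=\tfrac12n(n-1),\qquad q_\ell=2^{n-1}.
\]
For $\ell\geq2$, it is $\mathbb D_\ell\sqcup\mathbb A_{n-\ell-1}$, where $\mathbb D_2=\mathbb A_1\sqcup\mathbb A_1$ and $\mathbb D_3=\mathbb A_3$, and
\[
p_\ell=(n-\ell)(n+\ell-1),\qquad q_\ell=2^{n-\ell}\binom n\ell.
\]

\subsection{Type $\mathbb E$}
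Take the path $1,2,3,5,\dots,n$, with the vertex $4$ attached to $3$. The values are as follows.
\[
\begin{array}{cc|rrrrrrrr}
&\ell&1&2&3&4&5&6&7&8\\ \hline
\mathbb E_6&p_\ell&16&30&42&22&30&16\\
&q_\ell&27&216&720&72&216&27\\ \hline
\mathbb E_7&p_\ell&34&66&96&49&75&52&27\\
&q_\ell&126&2016&10080&576&4032&756&56\\ \hline
\mathbb E_8&p_\ell&92&182&270&136&220&168&114&58\\
&q_\ell&2160&69120&483840&17280&241920&60480&6720&240
\end{array}
\]
The products $\frac12p_\ell q_\ell$ agree with the values of $\Dim([e_\ell\Pi])$ obtained by computer in \cite[Section 4.4]{AM24}. For instance, the largest one is $135\cdot483840=65318400$.

\section{Generating functions of $d$-polynomials}
For completeness, we recover the generating functions in type $\mathbb A$, by the same convolution as in \cite[Section 6]{AM24}. With the convention that $\mathbb A_{-1}$ and $\mathbb A_0$ are empty, the classical formulas \cite[Chapters 1 and 2]{Pet15} are
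\begin{align*}
S&:=\sum_{m\geq0}\Eul(\mathbb A_{m-1};t+1)\frac{z^m}{m!}=\frac{t}{t+1-e^{zt}},\\
C&:=\sum_{m\geq0}\Cat(\mathbb A_{m-1};t+1)z^m=\frac{1+zt-R}{2(t+1)z},
\end{align*}
where $R:=\sqrt{1-2z(t+2)+z^2t^2}$.

\begin{cor}
Let $Q_m$ be a quiver of type $\mathbb A_{m-1}$ for each $m\geq2$. Then
\begin{align*}
\sum_{m\geq2}d(\Pi(Q_m);t)\frac{z^m}{m!}&=\frac12\Big(z\frac{\partial S}{\partial z}\Big)^2=\frac{z^2t^4e^{2zt}}{2(t+1-e^{zt})^4},\\
\sum_{m\geq2}d(kQ_m;t)z^m&=\Big(z\frac{\partial C}{\partial z}\Big)^2=\Big(\frac{1-z(t+2)-R}{2(t+1)zR}\Big)^2.
\end{align*}
\end{cor}

\begin{proof}
For $n=m-1$, \eqref{eq:A} reads $p_\ell=\ell(m-\ell)$ and $q_\ell=\binom m\ell$. So the two sums in \eqref{eq:uniform} are the coefficients of $z^m/m!$ in $\frac12(z\,\partial_zS)^2$ and of $z^m$ in $(z\,\partial_zC)^2$, respectively. Differentiating $S$ and $C$ gives the closed forms.
\end{proof}

The last closed form corrects a sign in the expression printed in \cite[Theorem 6.6]{AM24}.

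\end{document}
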